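\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{runin}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }%
  {\ \rule{4pt}{4pt}\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\calo}{\mathcal O}
\newcommand{\Lev}{\mathcal L}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sing}{\operatorname{Sing}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

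\begin{center}
{\LARGE\bf Weakly hyperholomorphic sheaves\\[3mm]
and the maximum principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\small
\begin{minipage}{0.78\linewidth}
{\bf Abstract}\\
Let $F$ be a reflexive sheaf on a compact hyperk\"ahler manifold.
Suppose that, away from an analytic set of codimension at least 3,
$F$ carries a Hermitian metric with $SU(2)$-invariant curvature.
Verbitsky proved that $F$ is polystable, with no assumption on the
growth of the metric or of the curvature. We give a short elementary
proof of this theorem. The second derivative test shows that
holomorphic sections have bounded norm near the singular set, and the
Bochner formula then applies as it does for vector bundles. Combining
the same bound with the work of Bando and Siu, we also show that the
curvature is square-integrable, as Verbitsky conjectured.
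\end{minipage}
\end{center}

{\small\tableofcontents}

\section{Introduction}

A Yang--Mills bundle on a compact K\"ahler manifold is polystable.
This theorem of Kobayashi and L\"ubke (\cite{Ko}, \cite{Lu}) is the
easy half of the correspondence between stability and Yang--Mills
metrics. Bando and Siu \cite{BS} carried the correspondence over to
reflexive sheaves. Their metrics are defined only outside an analytic
set, and are required to be {\bf admissible}: the curvature $\Theta$
lies in $L^2$, and its contraction $\Lambda\Theta$ with the K\"ahler
form is bounded. Verbitsky \cite{V1} found that, for the connections
natural to hyperk\"ahler geometry, polystability holds without the
$L^2$ condition. The purpose of this paper is to give a simple proof
of his result.

\subsection{Hyperholomorphic connections with singularities}

Let $(M,g,I,J,K)$ be a connected hyperk\"ahler manifold of real
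dimension $4n$. Thus $g$ is K\"ahler for each of the complex
structures $I,J,K$, and $IJ=-JI=K$. The words ``holomorphic'' and
``analytic'' always refer to $I$, and $\codim$ means complex
codimension. The group $SU(2)$ of unit quaternions acts on $TM$, and
hence on 2-forms. A Hermitian holomorphic bundle on an open subset of
$M$ is {\bf hyperholomorphic} if the curvature of its Chern connection
is $SU(2)$-invariant. This property passes to duals, exterior powers
and parallel subbundles.

\begin{definition}\label{def:weak}
(\cite{V1}) A reflexive sheaf $F$ on $(M,I)$ is {\bf weakly
hyperholomorphic} if there is a closed analytic set $Z$,
$\codim Z\geq 3$, such that $F|_{M\setminus Z}$ is locally free and
has a Hermitian metric which makes it a hyperholomorphic
bundle.\footnote{Definition 4.15 of \cite{V1} speaks only of a
connection. The Chern connection of a metric is meant, as in Theorem
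1.4 and Section 9 of that paper. This cannot be dropped: a non-split
extension of $\calo$ by $\calo$ on a torus has a flat holomorphic
connection, and is not polystable.}
\end{definition}

For $M$ compact, the degree of a torsion-free sheaf $F$ is
$\deg F=\int_M c_1(F)\wedge\omega_I^{2n-1}$, where $\omega_I$ is the
K\"ahler form, and its slope is $\deg F/\rk F$. The sheaf is
{\bf stable} if all coherent subsheaves $F'$ with $0<\rk F'<\rk F$ have
smaller slope. It is {\bf polystable} if it is a direct sum of stable
sheaves of equal slope.

\begin{theorem}\label{thm:main}
(\cite[Theorems 1.4 and 4.16]{V1}) A weakly hyperholomorphic reflexive
sheaf on a compact hyperk\"ahler manifold is polystable, of degree
zero. In particular, it is stable if it is indecomposable.
\end{theorem}

\begin{pf} See Section \ref{sec:stab}. \end{pf}

The method also settles Conjecture 4.18 of \cite{V1}, which was
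proved there for isolated singularities. This result plays no part in
the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:adm}
If $M$ is compact, every metric as in Definition \ref{def:weak} is
admissible.
\end{theorem}

\begin{pf} See Section \ref{sec:adm}. \end{pf}

\subsection{Positive forms and bounded sections}

The only earlier proof of Theorem \ref{thm:main} known to us is the
one in \cite{V1}, also sketched in \cite{V2}. It computes the degree
of a subsheaf by integrating a singular Chern form. To justify the
computation, one shows that a component of this form is integrable,
that it is $\partial$-closed as a current, and that it represents the
right cohomology class. The first two steps are quaternionic versions
of Sibony's lemma and of the Skoda--El Mir theorem. They are the
subject of the separate paper \cite{V2}, which builds on \cite{V3}.
The third step takes an extension theorem for Dolbeault cohomology
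across real analytic sets, and a comparison of Hodge filtrations.

We never integrate a singular curvature form, so none of these steps
is needed. We work with the function $u=\log(1+|s|^2)$, where $s$ is a
holomorphic section, and prove that it is bounded
(Proposition \ref{prop:hartogs}). The proof examines a single maximum
point. The codimension of $Z$ enters through the fact that four
homogeneous linear equations in six real unknowns have a non-zero
solution.

The following ideas are borrowed. Replacing a subsheaf by a section of
a twisted exterior power, and applying the Bochner formula to it, is
Kobayashi's argument for bundles \cite[Ch.~V, \S8]{Ko}. The
observation that invariant curvature drops out of quaternionic
positivity conditions is Verbitsky's (\cite{V1}, \cite{V2}).
Quaternionic plurisubharmonic functions come from \cite{A} and
\cite{AV}. Proposition \ref{prop:hartogs} is modelled on the
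Grauert--Remmert extension theorem for plurisubharmonic functions
\cite{GR}. In flat space, bounds of this kind are obtained by slicing
with affine subspaces (\cite{Sh}, \cite[Lemma 6.2]{HL}). A curved
hyperk\"ahler manifold usually has no quaternionic submanifolds to
slice with, a difficulty discussed in \cite{V2}. We use instead the
level sets of an indefinite Hermitian form, which are familiar from the
theory of $q$-convexity \cite{AG}. The device of adding
$\epsilon\log|f|$ (see \cite[Section 6]{HL}) and the cut-off argument
of Lemma \ref{lem:liouville} are classical.

\subsection{Contents}

\noindent$\bullet$ Section \ref{sec:levi} fixes notation and records
two pointwise computations.

\smallskip\noindent$\bullet$ Section \ref{sec:hartogs} contains the
main step, the upper bound near $Z$.

\smallskip\noindent$\bullet$ Section \ref{sec:stab} deduces
Theorem \ref{thm:main}. Up to this point, only textbook facts are
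quoted.

\smallskip\noindent$\bullet$ Section \ref{sec:adm} proves
Theorem \ref{thm:adm}, using \cite{BS}.

\section{Levi forms on hyperk\"ahler manifolds}\label{sec:levi}

\subsection{The trace over a quaternionic line}

Let $\phi$ be a smooth real function and $v$ a real tangent vector.
In holomorphic coordinates $\zeta_j$, the {\bf Levi form} of $\phi$ is
\[
 \Lev\phi(v):=\sum_{j,k}
 \frac{\partial^2\phi}{\partial\zeta_j\partial\bar\zeta_k}\,
 d\zeta_j(v)\,\overline{d\zeta_k(v)}.
\]
We put
\[
 Q\phi(v):=\Lev\phi(v)+\Lev\phi(Jv).
\]
The functions with $Q\phi\geq0$ are called {\bf quaternionic
plurisubharmonic}. Denote by $\HH v$ the real span of $v,Iv,Jv,Kv$.

\begin{lemma}\label{lem:max}
Let $\phi,\rho$ be smooth real functions near a point $y$, with
$d\rho|_y\neq0$. Assume that the restriction of $\phi$ to
$\{\rho\geq\rho(y)\}$ has a local maximum at $y$. Then there is
$\lambda\geq0$ such that
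\[
 Q\phi(v)+\lambda\, Q\rho(v)\leq0
\]
for all $v\in T_yM$ with $\HH v\subset\ker d\rho$.
\end{lemma}

\begin{pf}
Take $\rho$ as one of the real coordinates near $y$, and let
$\lambda:=-\frac{\partial\phi}{\partial\rho}(y)$. Then $\lambda\geq0$,
and $y$ is a critical point of $\psi:=\phi+\lambda\rho$. Let $H$ be
the Hessian of $\psi$ at $y$, viewed as a quadratic form. On the
hypersurface $\{\rho=\rho(y)\}$, the function $\psi$ has a local
maximum at $y$, so $H\leq0$ on $\ker d\rho$. Since
$4\Lev\psi(v)=H(v)+H(Iv)$, we get
$4Q\psi(v)=H(v)+H(Iv)+H(Jv)+H(Kv)\leq0$.
\end{pf}

\subsection{The Bochner formula}

Let $E$ be a Hermitian holomorphic bundle, with Chern connection
$\nabla$ and curvature $\Theta_E$. Consider the Hermitian endomorphism
$R_E(v):=\frac{\sqrt{-1}}{2}\Theta_E(v,Iv)$. For an orthonormal basis
$e_1,\dots,e_{4n}$ of a tangent space, we have
\[
 \sum_k R_E(e_k)=\ii\Lambda\Theta_E,\qquad
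 \sum_k\Lev\phi(e_k)=\tfrac12\Delta\phi,
\]
where $\Delta=\operatorname{div}\operatorname{grad}$; the second
identity holds because $g$ is K\"ahler. If $E$ is hyperholomorphic,
then $\Theta_E(Jv,IJv)=-\Theta_E(Jv,JIv)=-\Theta_E(v,Iv)$. Since the
vectors $Je_k$ also form an orthonormal basis, in this case
\begin{equation}\label{eq:inv}
 R_E(v)+R_E(Jv)=0\quad\text{and}\quad\Lambda\Theta_E=0.
\end{equation}

\begin{lemma}\label{lem:bochner}
Let $s$ be a holomorphic section of a Hermitian holomorphic bundle
$E$, and $u:=\log(1+|s|^2)$. Then
\begin{align}
 Qu(v)&\geq-\frac{\langle (R_E(v)+R_E(Jv))s,s\rangle}{1+|s|^2},
 \label{eq:Q}\\
 \tfrac12\Delta u&\geq\frac{|\nabla s|^2}{(1+|s|^2)^2}
 -\frac{\langle\ii\Lambda\Theta_E\, s,s\rangle}{1+|s|^2}.
 \label{eq:Delta}
\end{align}
\end{lemma}

\begin{pf}
The standard identity
$\Lev|s|^2(v)=|\nabla_vs|^2-\langle R_E(v)s,s\rangle$
(\cite[Ch.~III, \S1]{Ko}), the chain rule and the Cauchy--Schwarz
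inequality give
\begin{align*}
 \Lev u(v)&=\frac{|\nabla_vs|^2-\langle R_E(v)s,s\rangle}{1+|s|^2}
 -\frac{|\langle\nabla_vs,s\rangle|^2}{(1+|s|^2)^2}\\
 &\geq\frac{|\nabla_vs|^2}{(1+|s|^2)^2}
 -\frac{\langle R_E(v)s,s\rangle}{1+|s|^2}.
\end{align*}
Summing over $v$ and $Jv$ gives \eqref{eq:Q}. Summing over the $e_k$
gives \eqref{eq:Delta}.
\end{pf}

\section{Singularities of quaternionic plurisubharmonic functions}
\label{sec:hartogs}

In this section $M$ need not be compact.

\begin{proposition}\label{prop:hartogs}
Let $Z\subset M$ be a closed analytic set, $\codim Z\geq3$, and $u$ a
smooth real function on $M\setminus Z$. Assume that
$Qu(v)\geq-C\,g(v,v)$ for a constant $C$ and all $v$. Then each point
of $M$ has a neighbourhood $V$ such that $u$ is bounded above on
$V\setminus Z$.
\end{proposition}

\begin{pf}
Let $S\subset Z$ be the set of points with no such neighbourhood, and
suppose that $S\neq\emptyset$.

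\medskip

{\bf Step 1: coordinates.} The chain of analytic sets
$Z\supset\Sing Z\supset\Sing\Sing Z\supset\cdots$ ends with the empty
set. Let $Y$ be its last member containing $S$. Then some $p\in S$ is
a smooth point of $Y$. As $\codim Y\geq3$, there are holomorphic
coordinates $(z,w)\in\C^3\times\C^{2n-3}$ centred at $p$ in which
$Y\subset\{z=0\}$. After shrinking and rescaling, the chart is a
connected neighbourhood of $D:=\{|z|\leq1,\ |w|\leq1\}$, and it carries
a holomorphic function $f\not\equiv0$ with $|f|\leq1$ which vanishes
on $Z$.

By compactness of $D$, there is $A>0$ such that
$u_0:=u+A(|z|^2+|w|^2)$ satisfies $Qu_0(v)>0$ for all $v\neq0$ over
$D\setminus Z$. For the same reason, there is $0<\delta\leq1$ such
that, over $D$,
\begin{equation}\label{eq:delta}
 \delta\,|dw(Jv)|\leq|dz(v)|\quad\text{for all } v\in\ker dw.
\end{equation}
The compact set $T:=\{|z|=\delta/2,\ |w|\leq1\}$ does not meet $S$.
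Hence $u_0\leq m$ on $T\setminus Z$, for some constant $m$. We shall
prove that
\begin{equation}\label{eq:goal}
 u_0(a,b)\leq m\quad\text{whenever}\quad
 0<|a|<\delta/2,\quad |b|<1/2,\quad f(a,b)\neq0.
\end{equation}
Such points $(a,b)$ are dense in a neighbourhood of $p$, and $u\leq
u_0$ is continuous outside $Z$. So \eqref{eq:goal} will contradict
$p\in S$.

\medskip

{\bf Step 2: a maximum point.} Fix $(a,b)$ as in \eqref{eq:goal}, and
put
\[
 \rho:=|z|^2-\delta^2|w-b|^2,\qquad
 X:=\{(z,w)\in D\ :\ \rho\geq|a|^2,\ |z|\leq\delta/2\}.
\]
The set $X$ is compact and contains $(a,b)$. On $X$ we have
$|w-b|<1/2$, so $X$ lies in the interior of $D$. We also have $z\neq0$
on $X$, so $X$ does not meet $S$, and $d\rho$ has no zeros on $X$.

For $\epsilon>0$, let $u_\epsilon:=u_0+\epsilon\log|f|$ where
$f\neq0$, and $u_\epsilon:=-\infty$ where $f=0$. Since $u_0$ is bounded
above near each point of $X$, the function
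$u_\epsilon:X\to[-\infty,\infty)$ is continuous. Let $y\in X$ be a
point where it is maximal. Then
$u_\epsilon(y)\geq u_\epsilon(a,b)>-\infty$, so $f(y)\neq0$ and
$y\notin Z$. Near $y$, the function $u_\epsilon$ is smooth, and
$Qu_\epsilon=Qu_0$ because $\log|f|$ is pluriharmonic there.

\medskip

{\bf Step 3: the maximum point lies in $T$.} Suppose that
$|z(y)|<\delta/2$. Then $X$ contains all points near $y$ with
$\rho\geq\rho(y)$, and Lemma \ref{lem:max} applies to $u_\epsilon$ and
$\rho$. The space $\ker dw\subset T_yM$ has real dimension 6.
Therefore it contains a non-zero solution $v$ of the four linear
equations
\[
 d\rho(v)=d\rho(Iv)=d\rho(Jv)=d\rho(Kv)=0.
\]
By \eqref{eq:delta},
\[
 Q\rho(v)=|dz(v)|^2+|dz(Jv)|^2-\delta^2|dw(Jv)|^2\geq0.
\]
Since $Qu_\epsilon(v)>0$, this contradicts Lemma \ref{lem:max}.

Thus $y\in T\setminus Z$, and
\[
 u_0(a,b)+\epsilon\log|f(a,b)|\leq u_\epsilon(y)\leq u_0(y)\leq m.
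\]
Letting $\epsilon\to0$, we obtain \eqref{eq:goal}.
\end{pf}

\section{Polystability of weakly hyperholomorphic sheaves}
\label{sec:stab}

From now on $M$ is compact, $Z\subset M$ is a closed analytic set with
$\codim Z\geq3$, and $U:=M\setminus Z$. The set $U$ is connected.

\subsection{A vanishing theorem}

The next lemma is standard. Theorem \ref{thm:main} needs it only for
bounded functions; the $L^4$ case is used in Section \ref{sec:adm}.

\begin{lemma}\label{lem:liouville}
Let $u\geq0$ be a smooth function on $U$, with $\Delta u\geq0$ and
$u\in L^4(U)$. Then $u$ is constant.
\end{lemma}

\begin{pf}
For a Lipschitz function $\chi$ with compact support in $U$,
integration by parts gives
\[
 0\leq\int\chi^2u\,\Delta u
 =-\int\chi^2|du|^2-2\int\chi u\,\langle d\chi,du\rangle .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cacc}
 \|\chi\,du\|_{L^2}\leq2\|u\,d\chi\|_{L^2}
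 \leq2\|u\|_{L^4}\|d\chi\|_{L^4}.
\end{equation}
If $Z=\emptyset$, take $\chi=1$. Otherwise $n\geq2$, and $Z$ is a
finite union of submanifolds of real dimension at most $4n-6$, so its
$(4n-4)$-dimensional Hausdorff measure is zero. Given $\epsilon>0$, we
can thus cover the compact set $Z$ by finitely many open balls with
centres $x_i\in Z$ and radii $r_i$, where $\sum r_i^{4n-4}<\epsilon$.
Let $\chi_i:M\to[0,1]$ be equal to $0$ within distance $r_i$ of $x_i$
and to $1$ beyond distance $2r_i$, with $|d\chi_i|\leq1/r_i$. Then
$\chi:=\min_i\chi_i$ satisfies
$\int|d\chi|^4\leq\sum_i\int|d\chi_i|^4\leq C\epsilon$, where $C$
depends only on $M$. On any given compact subset of $U$, we have
$\chi=1$ once $\epsilon$ is small. Now \eqref{eq:cacc} gives $du=0$.
\end{pf}

Let $L$ be a holomorphic line bundle on the whole of $M$. Multiplying a
smooth metric on $L$ by $e^{-\psi}$ adds $\frac12\Delta\psi$ to
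$\ii\Lambda\Theta_L$. Solving the Poisson equation on $M$, we obtain a
metric for which $\ii\Lambda\Theta_L$ is a constant $c_L$. This
constant is a positive multiple of $\deg L$. We equip $L$ with such a
metric.

\begin{proposition}\label{prop:vanish}
Let $B$ be a hyperholomorphic bundle on $U$, $L$ a holomorphic line
bundle on $M$, and $s\not\equiv0$ a holomorphic section of
$B\otimes L^*$ over $U$. Then $\deg L\leq0$. If $\deg L=0$, then $s$
is parallel.
\end{proposition}

\begin{pf}
Let $u:=\log(1+|s|^2)$. For $E=B\otimes L^*$ we have $R_E=R_B-R_L$.
By \eqref{eq:inv} and \eqref{eq:Q},
\[
 Qu(v)\geq\frac{|s|^2}{1+|s|^2}\big(R_L(v)+R_L(Jv)\big)\geq-C\,g(v,v),
\]
because $\Theta_L$ is smooth on the compact manifold $M$. By
Proposition \ref{prop:hartogs} and compactness, $u$ is bounded.
Suppose that $\deg L\geq0$. Then \eqref{eq:inv} and \eqref{eq:Delta}
give
\[
 \tfrac12\Delta u\geq\frac{|\nabla s|^2}{(1+|s|^2)^2}
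 +c_L\frac{|s|^2}{1+|s|^2}\geq0.
\]
By Lemma \ref{lem:liouville}, $u$ is constant. Hence both summands
vanish, that is, $\nabla s=0$ and $c_L=0$.
\end{pf}

\subsection{Destabilizing subsheaves and parallel splittings}

We use two basic facts about sheaves (\cite[Ch.~II, \S1.1]{OSS},
\cite[Ch.~V, \S\S5--6]{Ko}). First, for a torsion-free sheaf $G$ of
rank $k$, the sheaf $\det G:=(\bigwedge^kG)^{**}$ is a line bundle with
the same $c_1$ as $G$. Second, a reflexive sheaf $F$ on $M$ satisfies
$F=j_*(F|_U)$, where $j:U\to M$ is the inclusion.

\medskip

\begin{pf}[Proof of Theorem \ref{thm:main}]
Let $F$ be weakly hyperholomorphic of rank $r$, with $Z$ as in
Definition \ref{def:weak}, and let $B:=F|_U$. Over $U$ we have
isomorphisms $\det F\to\bigwedge^rB$ and
$(\det F)^*\to\bigwedge^rB^*$. Applying Proposition \ref{prop:vanish}
to both, we find that $\deg F=0$.

We prove polystability by induction on $r$. If $F$ is stable, which is
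always so for $r=1$, we are done. Otherwise there is a subsheaf
$F'\subset F$ of rank $k$, $0<k<r$, with $\deg F'\geq0$. Put
$L:=\det F'$. The double dual of the map
$\bigwedge^kF'\to\bigwedge^kF$ gives a holomorphic section $s$ of
$\bigwedge^kB\otimes L^*$ over $U$. Near a general point, $F'$ is a
subbundle of $B$, and $s$ generates $\bigwedge^kF'\otimes L^*$. In
particular $s\not\equiv0$. By Proposition \ref{prop:vanish}, $s$ is
parallel.

It follows that the kernel of the map
\[
 B\longrightarrow{\textstyle\bigwedge^{k+1}}B\otimes L^*,\qquad
 e\longmapsto e\wedge s,
\]
is a parallel subbundle $B_1\subset B$. It has rank $k$, since it
coincides with $F'$ at a general point. Its orthogonal complement
$B_2$ is parallel too. Parallel subbundles are holomorphic, because
$\nabla^{0,1}=\bar\partial$. Therefore
\[
 F=j_*B=j_*B_1\oplus j_*B_2 .
\]
The sheaves $j_*B_1$ and $j_*B_2$ are coherent and reflexive, being
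direct summands of $F$. They are weakly hyperholomorphic and have rank
less than $r$. By induction, both are polystable of degree zero, and
so is $F$.
\end{pf}

\begin{remark}
Codimension 3 cannot be replaced by codimension 2 in
Definition \ref{def:weak}. Let $L$ be a line bundle of non-zero degree
on a K3 surface $M$, and $p\in M$. A multiple $\psi$ of the Green
function with pole at $p$ solves $\frac12\Delta\psi=-c_L$ on
$M\setminus\{p\}$. Multiplying the metric by $e^{-\psi}$, we get
$\Lambda\Theta_L=0$ outside $p$. On a hyperk\"ahler surface, primitive
$(1,1)$-forms are $SU(2)$-invariant. So $L\oplus\calo$ is
hyperholomorphic outside $p$, and it is not polystable.
\end{remark}

\section{Square-integrability of the curvature}\label{sec:adm}

To prove Theorem \ref{thm:adm}, we compare the given metric with the
one constructed by Bando and Siu.

\begin{theorem}\label{thm:BS}
Let $F$ be a polystable reflexive sheaf of degree zero on a compact
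K\"ahler manifold. On the set where it is locally free, $F$ has a
smooth Hermitian metric $h_0$ whose curvature $\Theta_0$ is
square-integrable and satisfies $\Lambda\Theta_0=0$. Local sections of
$F$ and of $F^*$ have locally bounded $h_0$-norm, also near the
singular points of $F$.
\end{theorem}

\begin{pf}
Existence is \cite[Theorem 3]{BS}. The bound is \cite[Theorem 2]{BS},
applied to $F$ and to $F^*$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:adm}]
Let $h$ be the given metric on $B=F|_U$, and $r:=\rk F$. By
Theorem \ref{thm:main}, there is a metric $h_0$ as in
Theorem \ref{thm:BS}. Regard the identity map of $B$ as a holomorphic
section $s$ of $E:=(B,h)\otimes(B,h_0)^*$, and let
$u:=\log(1+|s|^2)$. As $\Lambda\Theta_E=0$, inequality
\eqref{eq:Delta} reads
\begin{equation}\label{eq:id}
 \tfrac12\Delta u\geq\frac{|\nabla s|^2}{(1+|s|^2)^2}.
\end{equation}

We claim that $u\in L^4(U)$. On a small connected neighbourhood of a
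point of $M$, choose sections $\sigma_1,\dots,\sigma_r$ of $F$ and
$\tau_1,\dots,\tau_r$ of $F^*$ which are bases at some point of $U$.
The holomorphic function $f:=\det(\tau_i(\sigma_j))$ is not
identically zero. By Cramer's rule,
\[
 f s=\sum_{i,j}a_{ij}\,\sigma_i\otimes\tau_j,
\]
with $a_{ij}$ holomorphic on the whole neighbourhood. By \eqref{eq:inv}
and \eqref{eq:Q}, we have $Q\log(1+|\sigma_i|_h^2)\geq0$, so
$|\sigma_i|_h$ is locally bounded by Proposition \ref{prop:hartogs}.
The norms $|\tau_j|_{h_0}$ are locally bounded by
Theorem \ref{thm:BS}. On a smaller neighbourhood, therefore,
$0\leq u\leq\log(1+C|f|^{-2})$. All powers of $|\log|f||$ with positive
exponent are locally integrable, and the claim follows.

By Lemma \ref{lem:liouville}, $u$ is constant, and then \eqref{eq:id}
gives $\nabla s=0$. This means that $h$ and $h_0$ have the same Chern
connection on $U$. So the curvature of $h$ is $\Theta_0$, and $h$ is
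admissible.
\end{pf}

{\small
\begin{thebibliography}{OSS}

\bibitem[A]{A} S. Alesker, {\em Non-commutative linear algebra and
plurisubharmonic functions of quaternionic variables}, Bull. Sci.
Math. 127 (2003), 1--35.

\bibitem[AV]{AV} S. Alesker, M. Verbitsky, {\em Plurisubharmonic
functions on hypercomplex manifolds and HKT-geometry}, J. Geom. Anal.
16 (2006), 375--399.

\bibitem[AG]{AG} A. Andreotti, H. Grauert, {\em Th\'eor\`emes de
finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math.
France 90 (1962), 193--259.

\bibitem[BS]{BS} S. Bando, Y.-T. Siu, {\em Stable sheaves and
Einstein--Hermitian metrics}, in: Geometry and Analysis on Complex
Manifolds, World Scientific, 1994, 39--50.

\bibitem[GR]{GR} H. Grauert, R. Remmert, {\em Plurisubharmonische
Funktionen in komplexen R\"aumen}, Math. Z. 65 (1956), 175--194.

\bibitem[HL]{HL} F. R. Harvey, H. B. Lawson, {\em Removable
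singularities for nonlinear subequations}, Indiana Univ. Math. J. 63
(2014), 1525--1552; arXiv:1303.0437.

\bibitem[Ko]{Ko} S. Kobayashi, {\em Differential geometry of complex
vector bundles}, Princeton University Press, 1987.

\bibitem[L]{Lu} M. L\"ubke, {\em Stability of Einstein--Hermitian
vector bundles}, Manuscripta Math. 42 (1983), 245--257.

\bibitem[OSS]{OSS} C. Okonek, M. Schneider, H. Spindler, {\em Vector
bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem[Sh]{Sh} B. Shiffman, {\em Extension of positive line bundles
and meromorphic maps}, Invent. Math. 15 (1972), 332--347.

\bibitem[V1]{V1} M. Verbitsky, {\em Hyperholomorphic connections on
coherent sheaves and stability}, arXiv:math/0107182.

\bibitem[V2]{V2} M. Verbitsky, {\em Positive forms on hyperk\"ahler
manifolds}, Osaka J. Math. 47 (2010), 353--384; arXiv:0801.1899.

\bibitem[V3]{V3} M. Verbitsky, {\em Plurisubharmonic functions in
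calibrated geometry and $q$-convexity}, Math. Z. 264 (2010), 939--957;
arXiv:0712.4036.

\end{thebibliography}
}

\end{document}
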